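\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\IZ{\mathbb Z}
\def\IQ{\mathbb Q}
\def\IF{\mathbb F}
\def\Oseen{{\mathcal{O}}}
\def\cX{{\mathcal{X}}}
\def\Qbar{\overline{\IQ}}
\def\Gal{\mathop{{\rm Gal}}\nolimits}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\title{Height lower bounds for composite rings without linear disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G50, 11R04}
\keywords{Weil height, Northcott property, composite rings, zero estimates}

\begin{document}

\begin{abstract}
Man, Technau, Widmer and Yatsyna bounded the Weil height from below, in terms of the degree, on the ring generated by the integers of a linearly disjoint family of number fields of prime degree at most $d$. We show that linear disjointness can be replaced by a local condition. Their bound holds for an arbitrary family of orders of degree at most $d$ in which the primes $p\leq d$ are totally ramified, and none of these primes can be omitted. It follows, for instance, that the additive group generated by all algebraic integers of degree at most $d$ has the Northcott property. So does the ring generated by the integers of all quadratic fields and of all cubic fields totally ramified at $3$. The main tool is a new height lower bound in terms of the $p$-adic size of iterated differences of conjugates.
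\end{abstract}

\maketitle

\section{Introduction}
The absolute multiplicative Weil height of an element $\alpha$ of a number field $K$ is
\[
H(\alpha)=\prod_{v}\max\{1,|\alpha|_v\}^{[K_v:\IQ_v]/[K:\IQ]}.
\]
Here $v$ runs over the places of $K$, and $|\cdot|_v$ restricts to one of the standard absolute values on $\IQ$. The value does not depend on $K$, and it is the same for all conjugates of $\alpha$. We shall freely use the rules $H(\alpha\beta)\leq H(\alpha)H(\beta)$, $H(\alpha+\beta)\leq 2H(\alpha)H(\beta)$ and $H(\alpha^{-1})=H(\alpha)$, for which see \cite[Section 1.5]{BG}.

This article is about subrings of $\Qbar$ on which the height tends to infinity with the degree. Such lower bounds are the quantitative form of the following property.

\begin{definition}[Bombieri, Zannier \cite{BoZa}]
A subset of $\Qbar$ has the \emph{Northcott property}, or (N) for short, if each of its subsets of bounded height is finite.
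\end{definition}

Write $\IQ^{(d)}$ for the field generated by all algebraic numbers of degree at most $d$. Bombieri and Zannier proved (N) for the maximal abelian subfield of $\IQ^{(d)}$, and thus for $\IQ^{(2)}$.

\begin{question}[Bombieri, Zannier \cite{BoZa}]\label{q:BoZa}
Does $\IQ^{(d)}$ have (N) for $d\geq 3$?
\end{question}

The question is open for every $d\geq 3$. Criteria in terms of ramification, and non-abelian subfields with (N), can be found in the work of Widmer \cite{Widmer} and Kala \cite{Kala}.

Man, Technau, Widmer and Yatsyna \cite{MTWY} studied the corresponding problem for rings. Let $L_0\subseteq\Qbar$ be a field, let $K_1,K_2,\ldots$ be number fields of prime degree at most $d$, and assume that $L_0,K_1,K_2,\ldots$ are linearly disjoint over $\IQ$. They showed \cite[Theorem 1]{MTWY} that
\begin{equation}\label{ineq:main}
H(\alpha)\geq c_d\left(\log[L_0(\alpha):L_0]\right)^{1/d^3}
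\end{equation}
for all $\alpha$ in the ring generated by the integers of these fields. Linear disjointness makes this ring a tensor product, and it is a strong restriction. For example, it does not allow two conjugate cubic fields in the family. Our aim is to obtain (\ref{ineq:main}) for families with arbitrary relations between their members.

We need some terminology.

\begin{definition}\label{def:notation}
Throughout, $L_0$ is an arbitrary subfield of $\Qbar$, and $d\geq 2$ is an integer.
\begin{itemize}
\item[(a)] The ring of integers of a field $K\subseteq \Qbar$ is denoted by $\Oseen_K$. The ring generated by subrings $S_i$ of $\Qbar$ is denoted by $\prod_i S_i$.
\item[(b)] A prime $p$ is \emph{totally ramified} in an order $S$ of a number field if $S/pS$ is a local ring with residue field $\IF_p$.
\item[(c)] For $\beta\in\Qbar$ we let $\nu_p(\beta)$ be the minimum of $v(\beta)$ over all real valuations $v$ of $\Qbar$ with $v(p)=1$.
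\item[(d)] Let $0<\rho\leq 1$. An algebraic integer $\theta$ is \emph{$\rho$-ramified} over $L_0$ if $\nu_p(\sigma\theta-\theta)\geq\rho$ for every prime $p$ and every $\sigma$ of $p$-power order in the Galois group of the Galois closure of $L_0(\theta)/L_0$.
\end{itemize}
\end{definition}

For a maximal order, (b) is the usual notion. For any number field $K$, all prime divisors of $N$ are totally ramified in the order $\IZ+N\Oseen_K$.

\begin{theorem}\label{thm:orders}
Let $(K_i)_i$ be a family of number fields of degree at most $d$, and let $S_i$ be an order of $K_i$. Suppose that each index $i$ satisfies at least one of the following conditions.
\begin{itemize}
\item[(A)] $K_i$ is linearly disjoint over $\IQ$ from the compositum of $L_0$ and all $K_j$ with $j\neq i$.
\item[(B)] Every prime $p\leq d$ is totally ramified in $S_i$.
\end{itemize}
Then (\ref{ineq:main}) holds for every $\alpha\in \Oseen_{L_0}\prod_i S_i$, with a constant $c_d>0$ depending only on $d$.
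\end{theorem}

The theorem of \cite{MTWY} is the case where all indices satisfy (A), all orders are maximal, and all degrees are prime. The new feature is (B), which concerns one field at a time and only finitely many primes. For instance, one can take the maximal orders of \emph{all} number fields of degree at most $d$ in which the primes $p\leq d$ ramify totally, together with the orders $\IZ+d!\,\Oseen_K$ of \emph{all} remaining fields $K$ of degree at most $d$. For $L_0=\IQ$ this gives a Galois stable ring with (N) whose field of fractions is $\IQ^{(d)}$.

One might hope that (\ref{ineq:main}) needs neither (A) nor (B). This is false, and in fact the set of primes in (B) is exactly the right one.

\begin{proposition}\label{prop:sharp}
For every prime $p$ there is an abelian extension $L_0$ of $\IQ$ with the following property. Let $N\geq 1$ be an integer not divisible by $p$, and let $K$ run over the cyclic number fields of degree $p$. Then $\Oseen_{L_0}\prod_K(\IZ+N\Oseen_K)$ contains elements of height $N$ and of arbitrarily large degree over $L_0$.
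\end{proposition}

Now let $K$ run over all number fields of degree at most $d$. By Theorem \ref{thm:orders} and Proposition \ref{prop:sharp}, a bound (\ref{ineq:main}) holds on $\Oseen_{L_0}\prod_K(\IZ+N\Oseen_K)$ for every $L_0$ \emph{if and only if} $N$ is divisible by all primes $p\leq d$.

The essential part of Theorem \ref{thm:orders} is a special case of the next result, in which only the degrees over $L_0$ need to be bounded.

\begin{theorem}\label{thm:relative}
Let $0<\rho\leq 1$ and $0<\kappa<\rho/(4(d-1))$. Let $R$ be the ring generated by all algebraic integers that are $\rho$-ramified and of degree at most $d$ over $L_0$. There is $c>0$, depending only on $d$, $\rho$ and $\kappa$, such that every $\alpha\in R$ satisfies
\[
H(\alpha)\geq c\left(\log[L_0(\alpha):L_0]\right)^{\kappa}.
\]
\end{theorem}

We have not determined the best exponent in Theorem \ref{thm:relative}. An example at the end of Section \ref{sec:sharp} shows that it is at most $1/2$.\\

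Theorem \ref{thm:relative} comes from an inequality that applies to every algebraic integer. Fix a prime $p$ and a finite group $G$ of automorphisms of a field $M\subseteq\Qbar$. For $\alpha\in\Oseen_M$ and integers $j,k\geq 0$ we put
\[
\delta_j(\alpha)=\min_{g_1,\ldots,g_j\in G}\nu_p\big((g_1-1)\cdots(g_j-1)\alpha\big),\qquad
w_k(\alpha)=\min_{0\leq j\leq k}\big(\delta_j(\alpha)+k-j\big).
\]
The function $\nu_p$ is Galois invariant and satisfies $\nu_p(\beta+\gamma)\geq\min\{\nu_p(\beta),\nu_p(\gamma)\}$ and $\nu_p(\beta\gamma)\geq\nu_p(\beta)+\nu_p(\gamma)$. In particular, $0\leq\delta_0(\alpha)\leq\delta_1(\alpha)\leq\cdots$.

\begin{theorem}\label{thm:differences}
For every $0<\eps<1/2$ there is $k_0(\eps)$ with the following property. Let $p$, $G$, $M$ and $\alpha$ be as above. If $k\geq k_0(\eps)$, and if the orbit of $\alpha$ satisfies $\log|G\alpha|\geq p^{(2+\eps)k}$, then
\[
H(\alpha)\geq \tfrac12\, p^{(\frac12-\eps)w_k(\alpha)}.
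\]
\end{theorem}

We show right away how this gives Theorem \ref{thm:relative}.

\begin{proof}[Proof of Theorem \ref{thm:relative} assuming Theorem \ref{thm:differences}]
Put $D=[L_0(\alpha):L_0]$ and $\mu=\rho/(d-1)$. As $H(\alpha)\geq 1$, we may assume that $D$ is large in terms of $d$, $\rho$ and $\kappa$. Write $\alpha$ as a polynomial in finitely many of the generators of $R$, and let $M$ be generated over $L_0$ by these generators and their conjugates over $L_0$. All prime factors of $[M:L_0]$ are at most $d$. So there is a prime $p\leq d$ such that the $p$-part of $D$ is at least $D^{1/d}$. Let $G$ be a Sylow $p$-subgroup of $\Gal(M/L_0)$. The stabilizer of $\alpha$ in $G$ has order at most the $p$-part of $[M:L_0(\alpha)]$. Hence $|G\alpha|$ is at least the $p$-part of $D$.

We claim that
\begin{equation}\label{ineq:delta}
\delta_j(\alpha)\geq\mu j\qquad\text{for all }j\geq 0.
\end{equation}
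Let $I\subseteq \IZ[G]$ be the augmentation ideal and $I^0=\IZ[G]$, so that $\delta_j(\beta)$ is the minimum of $\nu_p$ on the $G$-module $I^j\beta$. From $(g-1)(xy)=((g-1)x)(gy)+x((g-1)y)$ we get by induction
\[
I^j(\beta\gamma)\subseteq\sum_{a+b=j}(I^a\beta)(I^b\gamma).
\]
Thus the elements of $\Oseen_M$ that satisfy (\ref{ineq:delta}) form a ring, and it is enough to consider a generator $\theta$. The $G$-module $\Lambda=I\theta$ is generated as a group by the differences $g\theta-\theta$, which take at most $d-1$ non-zero values. Therefore $\nu_p\geq\rho$ on $\Lambda$, and $\Lambda/p\Lambda$ has dimension at most $d-1$ over $\IF_p$. A $p$-group acts on such a space by unitriangular matrices in a suitable basis, so $I^{d-1}\Lambda\subseteq p\Lambda$. For $j\geq 1$ it follows that
\[
\delta_j(\theta)\geq\rho+\left\lfloor\frac{j-1}{d-1}\right\rfloor\geq\rho\left\lceil\frac{j}{d-1}\right\rceil\geq\mu j.
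\]
This proves (\ref{ineq:delta}). Since $\mu\leq 1$, we obtain $w_k(\alpha)\geq\mu k$ for all $k$.

Choose $\eps$ with $\mu(1/2-\eps)/(2+\eps)\geq\kappa$, and let $k$ be the largest integer with $p^{(2+\eps)k}\leq d^{-1}\log D$. Then $k\geq k_0(\eps)$ and $p^k\gg_d(\log D)^{1/(2+\eps)}$. Theorem \ref{thm:differences} yields $H(\alpha)\geq\frac12p^{(1/2-\eps)\mu k}\gg_d(\log D)^\kappa$.
\end{proof}

Let us compare Theorem \ref{thm:differences} with earlier methods. The contribution of the places above $p$ to $H(\beta^{-1})$ gives
\begin{equation}\label{ineq:Liouville}
H(\beta)\geq p^{\nu_p(\beta)}\qquad(\beta\neq 0).
\end{equation}
Applying this to a difference of conjugates, or of their powers, is a standard device, used for example by Amoroso and Dvornicich \cite{AmDv}. Silverman's inequality \cite[Theorem 2]{Silverman} and its analogue for rings \cite[Theorem 2]{MTWY} bound the height in terms of the discriminant of one step in a tower, and they give (N) when these discriminants tend to infinity. No bound coming from a single step can give Theorem \ref{thm:relative}. Indeed, in the example of Section \ref{sec:sharp} each step is generated by an element of height at most $2$. Nor does it help to apply (\ref{ineq:Liouville}) to a difference of order $j$. By (\ref{ineq:delta}) we would gain a factor $p^{\mu j}$, but $H(\alpha)$ would be raised to the power $2^j$.

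Instead we arrange $m=p^t$ conjugates of $\alpha$ into a vector indexed by $\IF_p^t$. We start from the constant vector, and we repeatedly apply an element of $G$ to the coordinates in one affine hyperplane only. The indicator functions of the hyperplanes span all functions in characteristic $0$, and this implies that no non-zero polynomial of degree at most $m$ vanishes at all the resulting vectors. Modulo $p$ the same functions span only a small space, and this implies that the vectors are $p$-adically close to a linear subspace of small dimension. We then apply (\ref{ineq:Liouville}) to the value of a multilinear polynomial that vanishes to order almost $m/2$ along that subspace. The construction of the polynomial, by Siegel's lemma and the law of large numbers, follows the pattern of Roth's \cite{Roth}. The step from a polynomial to its partial derivatives in Lemma \ref{lem:zero} is modelled on the polynomial method for the joints problem, introduced by Guth and Katz \cite{GuKa}.\\

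If $L_0$ has (N), then so does every set of bounded degree over $L_0$, by a theorem of Dvornicich and Zannier \cite[Theorem 2.1]{DvZa}. This gives the first sentence of the following corollary.

\begin{corollary}\label{cor:N}
If $L_0$ has (N), then the rings in Theorems \ref{thm:orders} and \ref{thm:relative} have (N). In particular, the following rings have (N).
\begin{itemize}
\item[(i)] The ring generated by $\Oseen_{\IQ^{(2)}}$, by $\Oseen_K$ for all cubic fields $K$ in which $3$ is totally ramified, and by $\IZ+3\Oseen_K$ for all other cubic fields $K$.
\item[(ii)] The ring generated by all $d$-th roots of all elements of $\Oseen_L$, where $L$ is any field with (N).
\end{itemize}
\end{corollary}

For (i) take $L_0=\IQ^{(2)}$. Every cubic field generates a cyclic cubic extension of $L_0$, so only $p=3$ matters, and the generators are $\frac13$-ramified. For (ii) let $L_0$ be obtained from $L$ by adjoining the $d$-th roots of unity. The generators are $\frac1d$-ramified, because $\nu_p(\zeta-1)\geq 1/d$ for a $d$-th root of unity $\zeta$ of $p$-power order.

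We also get a bound with no hypothesis of disjointness or ramification. Let $N$ be the product of the primes $p\leq d$. If $\theta$ is an algebraic integer of degree at most $d$ over $L_0$, then $N\theta$ is $1$-ramified. So the next statement follows by applying Theorem \ref{thm:relative} to $N^r\alpha$.

\begin{corollary}\label{cor:sums}
Let $\alpha$ be a polynomial of total degree at most $r$, with coefficients in $\Oseen_{L_0}$, in any number of algebraic integers of degree at most $d$ over $L_0$. For $0<\kappa<1/(4(d-1))$ we have
\[
H(\alpha)\gg_{d,\kappa}N^{-r}\left(\log[L_0(\alpha):L_0]\right)^{\kappa}.
\]
In particular, the additive group generated by all algebraic integers of degree at most $d$ has (N).
\end{corollary}

We do not answer Question \ref{q:BoZa}, and we do not decide whether the \emph{ring} generated by all algebraic integers of degree at most $d$ has (N) when $d\geq 3$. Proposition \ref{prop:sharp} shows that the dependence on $r$ in Corollary \ref{cor:sums} cannot be removed for general $L_0$. A proof for $L_0=\IQ$ would therefore have to use some property of the ground field, which our arguments never do.

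In Section \ref{sec:variation} we give a variant of Theorem \ref{thm:relative} in which the degrees of the generators are unbounded.

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}
By Dirichlet's theorem there are distinct primes $q_1,q_1',q_2,q_2',\ldots$, all congruent to $1+p$ modulo $p^2$. Let $\zeta_i$ and $\zeta_i'$ be roots of unity of order $q_i$ and $q_i'$, and let $\Omega$ be the field generated by all of them. Choose $\sigma_i\in\Gal(\Omega/\IQ)$ that has order $p$ on each of $\IQ(\zeta_i)$ and $\IQ(\zeta_i')$, and that fixes $\zeta_j$ and $\zeta_j'$ for $j\neq i$. Let $L_0$ be the common fixed field of the $\sigma_i$, and let $R$ be the ring in the proposition.

Fix $n\geq 1$ and put $M=\IQ(\zeta_1,\zeta_1',\ldots,\zeta_n,\zeta_n')$ and $M_0=M\cap L_0$. Then $\Gal(M/M_0)\cong(\IZ/p\IZ)^n$ is generated by $\sigma_1,\ldots,\sigma_n$. The number $N\zeta_1\cdots\zeta_n$ has height $N$ and degree $p^n$ over $L_0$, so it suffices to prove that $N\Oseen_M\subseteq R$.

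Let $F_i$ be the subfield of $\IQ(\zeta_i)$ of degree $p$, put $F=F_1\cdots F_n$, and define $F'$ in the same way from the $\zeta_i'$. As $p^2\nmid q_i-1$, the automorphism $\sigma_i$ is non-trivial on $F_i$. Hence restriction is an isomorphism from $\Gal(M/M_0)$ onto $\Gal(F/\IQ)$. An integral basis of $F$ is therefore a basis of $M/M_0$ whose discriminant is the discriminant $\Delta_F$ of $F$, and so $\Delta_F\Oseen_M\subseteq\Oseen_{M_0}\Oseen_F$. The same holds for $F'$. Since $\Delta_F$ and $\Delta_{F'}$ are coprime, we find
\[
\Oseen_M=\Oseen_{M_0}\Oseen_F+\Oseen_{M_0}\Oseen_{F'}.
\]
By symmetry it remains to show that $N\Oseen_F\subseteq R$.

The $F_i$ have pairwise coprime discriminants, so $\Oseen_F=\prod_i\Oseen_{F_i}$ and $N^n\Oseen_F\subseteq R$. Next let $K$ run over the subfields of $F$ of degree $p$. The group $\Gal(F/\IQ)$ has $(p^n-1)/(p-1)$ subgroups of index $p$, and each non-trivial element lies in $(p^{n-1}-1)/(p-1)$ of them. Thus for $\beta\in\Oseen_F$
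\[
p^{n-1}\beta=\sum_K{\rm Tr}_{F/K}(\beta)-\frac{p^{n-1}-1}{p-1}{\rm Tr}_{F/\IQ}(\beta).
\]
Hence $Np^{n-1}\Oseen_F\subseteq R$. As $\gcd(N^n,Np^{n-1})=N$, the proof is complete.\qed\\

The same field $L_0$, with $p=2$, provides the example mentioned in the introduction. The numbers $\theta_i=\zeta_i-\zeta_i^{-1}$ satisfy $\sigma_i\theta_i=-\theta_i$ and $\sigma_j\theta_i=\theta_i$ for $j\neq i$. So they are quadratic and $1$-ramified over $L_0$, and $\alpha_n=\theta_1+\cdots+\theta_n$ has degree $2^n$ over $L_0$. All conjugates of $\theta_i$ have modulus at most $2$. Averaging over the signs, we see that the mean square of the moduli of the conjugates of $\alpha_n$ over $\IQ$ is at most $4n$. The inequality of the arithmetic and geometric means gives $H(\alpha_n)^2\leq 4n+1$. Hence Theorem \ref{thm:relative} fails for $\kappa>1/2$.

\section{Proof of Theorem \ref{thm:differences}}
We keep the notation of the theorem. The phrase ``$k$ large'' means that $k$ exceeds a bound depending only on $\eps$. Put
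\[
t=\lceil(2+\eps/2)k\rceil,\qquad T=\IF_p^t,\qquad m=p^t.
\]
We regard elements of $M^T$ both as vectors and as functions on $T$. We use variables $X=(X_y)_{y\in T}$, and we write $\partial_y=\partial/\partial X_y$. The indicator function of $B\subseteq T$ is denoted by $\one_B$, and ``hyperplane'' always means affine hyperplane of $T$.

The group $G$ acts on $M^T$ coordinatewise. For $g\in G$, a hyperplane $A$, and $z\in M^T$ we also define $g^Az\in M^T$ by
\[
(g^Az)_y=\begin{cases}gz_y&\text{if }y\in A,\\ z_y&\text{if }y\notin A.\end{cases}
\]
Let $\cX$ be the smallest subset of $M^T$ that contains $(\alpha,\ldots,\alpha)$ and is stable under all maps $g^A$. All coordinates of the points of $\cX$ lie in $G\alpha$.

The first two lemmas provide the zero estimate. We use B\'ezout's inequality in the following form \cite[Theorem 1]{Heintz}: an affine algebraic set defined by $s$ polynomials of degree at most $m$ has at most $m^s$ irreducible components.

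\begin{lemma}\label{lem:critical}
Let $z\in M^T$ and $y_0\in T$. Let $\mathcal{I}$ be the space of all $Q\in M[X]$ of total degree at most $m$ such that $Q(gz)=0$ for every $g\in G$. If some $Q\in\mathcal{I}$ has gradient $\nabla Q(z)=\one_{\{y_0\}}$, then $|Gz_{y_0}|\leq m^{2m}$.
\end{lemma}
\begin{proof}
Let $Q^g$ be obtained by applying $g\in G$ to the coefficients of $Q$. The map $Q\mapsto Q^g$ permutes $\mathcal{I}$, and $\nabla Q^g(gz)=g(\nabla Q(z))$. Hence the $M$-vector spaces
\[
W_g=\{\nabla Q(gz)\;:\;Q\in\mathcal{I}\}\qquad(g\in G)
\]
all have the same dimension $s\leq m$, and they all contain $\one_{\{y_0\}}$. For each $g$, the tuples $(Q_1,\ldots,Q_s)$ whose gradients at $gz$ are a basis of $W_g$ form a non-empty Zariski open subset of $\mathcal{I}^s$. As $M$ is infinite, one tuple works for all $g$.

Consider the algebraic set $V$ of all $(X,\lambda)\in\Qbar^T\times\Qbar^s$ with
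\[
Q_1(X)=\cdots=Q_s(X)=0,\qquad \sum_{i=1}^s\lambda_i\nabla Q_i(X)=\one_{\{y_0\}}.
\]
By the choice of the $Q_i$, each $gz$ is the projection of a point of $V$. There are $s+m\leq 2m$ equations, each of degree at most $m$, so $V$ has at most $m^{2m}$ irreducible components. In the module of differentials over $\Qbar$ of the function field of any component we have
\[
{\rm d}X_{y_0}=\sum_{y\in T}\sum_{i=1}^s\lambda_i\,\partial_yQ_i(X)\,{\rm d}X_y=\sum_{i=1}^s\lambda_i\,{\rm d}(Q_i(X))=0.
\]
Since the characteristic is $0$, the function $X_{y_0}$ is constant on each component. So it takes at most $m^{2m}$ values on $V$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $|G\alpha|>m^{2m}$, then no non-zero $P\in M[X]$ of total degree at most $m$ vanishes on $\cX$.
\end{lemma}
\begin{proof}
Suppose that $P$ has degree at most $m$ and vanishes on $\cX$. We show that all its first partial derivatives vanish on $\cX$. By iteration the same then holds for the derivatives of every order, and so $P=0$.

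Let $z\in\cX$ and $y_0\in T$, and define $\mathcal{I}$ as in Lemma \ref{lem:critical}. For a hyperplane $A$, let $Q_A$ be obtained from $P$ by substituting $z_y$ for $X_y$ whenever $y\notin A$. For all $g\in G$ we have $Q_A(gz)=P(g^Az)=0$. Thus
\[
Q_A\in\mathcal{I}\qquad\text{and}\qquad \nabla Q_A(z)=\big(\one_A(y)\,\partial_yP(z)\big)_{y\in T}.
\]
Every additive character of $T$ is a linear combination of the indicator functions of $p$ parallel hyperplanes. So the $\one_A$ span $\mathbb{C}^T$, and hence they span $\IQ^T$ over $\IQ$. Write $\one_{\{y_0\}}=\sum_A r_A\one_A$ with $r_A\in\IQ$. Then $\sum_Ar_AQ_A$ lies in $\mathcal{I}$, and its gradient at $z$ is $\partial_{y_0}P(z)\one_{\{y_0\}}$. As $|Gz_{y_0}|=|G\alpha|>m^{2m}$, Lemma \ref{lem:critical} forces $\partial_{y_0}P(z)=0$.
\end{proof}

Next we show that $\cX$ is $p$-adically close to a linear subspace. Identify $T$ with $\{0,\ldots,p-1\}^t$. The functions
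\[
b_e(y)=\binom{y_1}{e_1}\cdots\binom{y_t}{e_t}\qquad(e\in\{0,\ldots,p-1\}^t)
\]
form a $\IZ$-basis of $\IZ^T$, because the matrix $(b_e(y))$ is unitriangular for the lexicographic order. So each $f\in\Qbar^T$ has an expansion $f=\sum_ec_e(f)b_e$, where the $c_e$ are linear forms with coefficients in $\IZ$. Let $E$ be the set of all $e$ with $e_1+\cdots+e_t<(p-1)k$, and let $U\subseteq\Qbar^T$ be the span of the $b_e$ with $e\in E$.

\begin{lemma}\label{lem:close}
Every $z\in\cX$ can be written as $z=z'+z''$, where $z'\in U$, all coordinates of $z'$ are algebraic integers, and $\nu_p(z''_y)\geq w_k(\alpha)$ for all $y\in T$.
\end{lemma}
\begin{proof}
Let $e\notin E$. A character of $T$ has the form $\chi(y)=\omega_1^{y_1}\cdots\omega_t^{y_t}$ with $p$-th roots of unity $\omega_i$. The binomial theorem gives $c_e(\chi)=\prod_i(\omega_i-1)^{e_i}$. As $\nu_p(\omega_i-1)\geq 1/(p-1)$, we get $\nu_p(c_e(\chi))\geq k$.

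For a hyperplane $A$, the function $p\one_A$ is a linear combination of characters whose coefficients are roots of unity. Hence, if $B$ is an intersection of $j\geq 0$ hyperplanes, then $p^j\one_B$ is a linear combination of characters whose coefficients are algebraic integers. Moreover $c_e(\one_B)\in\IZ$. Therefore
\begin{equation}\label{ineq:flat}
\nu_p(c_e(\one_B))\geq\max\{0,k-j\}.
\end{equation}

Now write $z=g_1^{A_1}\cdots g_s^{A_s}(\alpha,\ldots,\alpha)$. Then
\[
z_y=\big(1+\one_{A_1}(y)(g_1-1)\big)\cdots\big(1+\one_{A_s}(y)(g_s-1)\big)\alpha.
\]
Expanding the product in $\IZ[G]$, without changing the order of the factors, we obtain
\[
z=\sum_{j=0}^s\ \sum_{i_1<\cdots<i_j}\big((g_{i_1}-1)\cdots(g_{i_j}-1)\alpha\big)\,\one_{A_{i_1}\cap\cdots\cap A_{i_j}}.
\]
By (\ref{ineq:flat}), and because $\delta_j(\alpha)$ is nondecreasing in $j$, this gives
\[
\nu_p(c_e(z))\geq\min_{j\geq 0}\big(\delta_j(\alpha)+\max\{0,k-j\}\big)=w_k(\alpha)\qquad(e\notin E).
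\]
So we can take $z'=\sum_{e\in E}c_e(z)b_e$ and $z''=\sum_{e\notin E}c_e(z)b_e$.
\end{proof}

To construct the auxiliary polynomial we recall two classical facts. Siegel's lemma \cite[Lemma 2.9.1]{BG} says that $a$ homogeneous linear equations in $b>a$ unknowns, with integer coefficients of modulus at most $C\geq 1$, have a non-zero integer solution whose entries have modulus at most $(bC)^{a/(b-a)}$. Hoeffding's inequality \cite[Theorem 1]{Hoeffding} says that a sum of $n$ independent random variables with values in $[0,1]$ falls short of its mean by at least $x>0$ with probability at most $\exp(-2x^2/n)$. For $J\subseteq T$ we write $\partial_J=\prod_{y\in J}\partial_y$.

\begin{lemma}\label{lem:aux}
For $k$ large there is a non-zero polynomial $P\in\IZ[X]$, of degree at most $1$ in each variable and with coefficients in $\{0,\pm1\}$, such that $\partial_JP$ vanishes on $U$ whenever $|J|\leq(1/2-\eps)m$.
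\end{lemma}
\begin{proof}
Put $u=|E|$. We have $t/2-k\geq\eps k/4$ and $t\leq 3k$. For uniformly distributed $e$, the variables $e_i/(p-1)$ are independent with mean $1/2$. So Hoeffding's inequality gives $u\leq m\exp(-\eps^2k/24)$. For $k$ large it follows that
\[
\binom{m+u}{u}\leq\left(\frac{6m}{u}\right)^{u}\leq\exp(\eps^2m).
\]
Again by Hoeffding's inequality, there are at most $2^m\exp(-2\eps^2m)$ sets $J$ with $|J|\leq(1/2-\eps)m$.

We treat the $2^m$ coefficients of $P$ as unknowns. For each of these sets $J$ we require that
\[
(\partial_JP)\Big(\sum_{e\in E}Y_eb_e\Big)=0
\]
identically in the $u$ variables $Y_e$. The left-hand side has degree at most $m$. In total we therefore have at most
\[
2^m\exp(-2\eps^2m)\binom{m+u}{u}\leq 2^m\exp(-\eps^2m)\leq 2^{m-1}
\]
linear equations, for $k$ large. Each non-zero coefficient of this system is a coefficient of a product of at most $m$ of the linear forms $\sum_{e\in E}Y_eb_e(y)$. Now $b_e(y)\geq 0$ and $\sum_eb_e(y)\leq 2^{(p-1)t}\leq 2^{m-1}$. So the coefficients of the system are integers of modulus at most $2^{m^2-m}$. Siegel's lemma provides a non-zero integer solution with entries of modulus at most
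\[
\big(2^{m^2}\big)^{2\exp(-\eps^2m)}.
\]
As $m\geq 4^k$, this is less than $2$ for $k$ large.
\end{proof}

It remains to combine the last three lemmas.

\begin{proof}[Proof of Theorem \ref{thm:differences}]
For $k$ large we have
\[
2m\log m\leq 2tp^{t+1}\leq 6k\,p^{(2+\eps/2)k+2}<p^{(2+\eps)k}\leq\log|G\alpha|.
\]
Let $P$ be as in Lemma \ref{lem:aux}. By Lemma \ref{lem:zero} there is $z\in\cX$ with $P(z)\neq 0$. Write $z=z'+z''$ as in Lemma \ref{lem:close}. Since $P$ has degree at most $1$ in each variable, Taylor's formula reads
\[
P(z)=\sum_{J\subseteq T}\partial_JP(z')\prod_{y\in J}z_y''.
\]
The numbers $\partial_JP(z')$ are algebraic integers, and they vanish for $|J|\leq(1/2-\eps)m$. Hence $\nu_p(P(z))\geq(1/2-\eps)m\,w_k(\alpha)$.

On the other hand, $|P(z)|_v\leq\prod_y\max\{1,|z_y|_v\}$ at the finite places $v$ of a number field containing the $z_y$. At the infinite places the same holds with an extra factor $2^m$. All $z_y$ are conjugates of $\alpha$, so together with (\ref{ineq:Liouville}) we find
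\[
p^{(\frac12-\eps)m\,w_k(\alpha)}\leq H(P(z))\leq 2^mH(\alpha)^m.
\]
Taking $m$-th roots finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:orders}}
The indices of type (A) are handled by the following variant of \cite[Theorem 2]{MTWY}, in which $\alpha$ need not generate the whole extension.

\begin{lemma}\label{lem:disc}
Let $K$ be a number field that is linearly disjoint over $\IQ$ from a field $F\subseteq\Qbar$. Suppose that $\alpha\in\Oseen_F\Oseen_K$ and $\alpha\notin F$. Then $K$ has a subfield $K'$ of some degree $n>1$ with
\[
|\Delta_{K'}|\leq\big(2H(\alpha)^2\big)^{n(n-1)}.
\]
\end{lemma}
\begin{proof}
Finitely generated subgroups of $\Oseen_F$ are free. So we can write $\alpha=\sum_{l=1}^rf_l\theta_l$, where $\theta_l\in\Oseen_K$ and the $f_l\in\Oseen_F$ are linearly independent over $\IQ$. Put $K'=\IQ(\theta_1,\ldots,\theta_r)$, and let $\tau_1,\ldots,\tau_n$ be its embeddings into $\Qbar$. We have $n>1$ because $\alpha\notin F$. Extend each $\tau_a$ to an $\Oseen_{\Qbar}$-algebra homomorphism on $\Oseen_{\Qbar}\otimes_{\IZ}\Oseen_{K'}$.

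For an embedding $\sigma$ of $F$ put $\alpha_\sigma=\sum_l\sigma(f_l)\otimes\theta_l$. By linear disjointness, each $\tau_a(\alpha_\sigma)$ is a conjugate of $\alpha$. The vectors $(\sigma(f_l))_l$ span $\Qbar^r$ as $\sigma$ varies, and the vectors $(\tau_a(\theta_l))_l$ are pairwise distinct. Hence for $a<b$ we can choose one of the $\alpha_\sigma$, call it $\alpha_{ab}$, with $\tau_a(\alpha_{ab})\neq\tau_b(\alpha_{ab})$. Define
\[
\eta_b=\prod_{a<b}\big(\alpha_{ab}-\tau_a(\alpha_{ab})\otimes 1\big)\qquad(1\leq b\leq n).
\]
The matrix $(\tau_a(\eta_b))_{a,b}$ is triangular, with determinant
\[
\gamma=\prod_{a<b}\big(\tau_b(\alpha_{ab})-\tau_a(\alpha_{ab})\big)\neq 0.
\]
Expressing the $\eta_b$ in an integral basis of $K'$ shows that $\gamma^2/\Delta_{K'}$ is an algebraic integer. The height of a non-zero algebraic integer is at least the geometric mean of the moduli of its conjugates. Therefore $|\Delta_{K'}|\leq H(\gamma^2)\leq(2H(\alpha)^2)^{n(n-1)}$.
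\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
The hypotheses pass to subfamilies. So we may assume that the family is finite, and that $\alpha$ does not lie in the ring attached to any proper subfamily. Number the fields so that $1,\ldots,s$ are the indices satisfying (A), and put $L=L_0K_1\cdots K_s$. Then
\begin{equation}\label{ineq:split}
\log[L_0(\alpha):L_0]\leq s\log d+\log[L(\alpha):L].
\end{equation}
We show that both terms on the right are $\ll_d H(\alpha)^{d^3}$.

Let $i\leq s$, and let $F_i$ be the compositum of $L_0$ and the $K_j$ with $j\neq i$. Choose a $\IZ$-basis of $S_i$ that contains $1$. It is linearly independent over $F_i$, and $\alpha$ is a linear combination of its elements with coefficients in $\Oseen_{L_0}\prod_{j\neq i}S_j$. By minimality of the family it follows that $\alpha\notin F_i$. Lemma \ref{lem:disc} gives a subfield $K_i'\neq\IQ$ of $K_i$ with $|\Delta_{K_i'}|\leq(2H(\alpha)^2)^{d(d-1)}$. The fields $K_1',\ldots,K_s'$ are distinct by (A). By Schmidt's theorem \cite{Schmidt}, there are $\ll_d x^{(d+2)/4}$ number fields of degree at most $d$ whose discriminant has modulus at most $x$. Hence
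\[
s\ll_d H(\alpha)^{d(d-1)(d+2)/2}\leq H(\alpha)^{d^3}.
\]

Now let $i>s$, let $\theta\in S_i$, and let $p\leq d$ be a prime. By (B) there is $a\in\IZ$ such that $\theta-a$ is nilpotent modulo $pS_i$. So $\nu_p(\theta-a)>0$, and hence $\nu_p(\theta-a)\geq 1/d$, because ramification indices in $K_i$ are at most $d$. It follows that $\nu_p(\theta'-\theta)\geq 1/d$ for every conjugate $\theta'$ of $\theta$. Primes $p>d$ do not divide the order of the Galois group of $\theta$. Thus $\theta$ is $\frac1d$-ramified over $L$. If $d=2$, then $\theta-a$ has even trace and even norm, so $4$ divides $(\theta'-\theta)^2$, and $\theta$ is even $1$-ramified.

We apply Theorem \ref{thm:relative} over $L$, with $\rho=1$ if $d=2$ and $\rho=1/d$ if $d\geq 3$. In both cases $1/d^3<\rho/(4(d-1))$. So $\log[L(\alpha):L]\ll_d H(\alpha)^{d^3}$, and (\ref{ineq:main}) follows from (\ref{ineq:split}).
\end{proof}

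\section{A variation of Theorem \ref{thm:relative}}\label{sec:variation}
Theorem \ref{thm:differences} places no restriction on the group $G$. This allows us to drop the bound on the degrees as well, if we let the conductors grow with the degree. Put
\[
\mathcal{B}(L_0)=\sum_M\,[M:L_0]\,\Oseen_M,
\]
where $M$ runs over all finite Galois extensions of $L_0$. This additive group is a ring, since $[MM':L_0]$ divides $[M:L_0][M':L_0]$. It contains $n!\,\theta$ for every algebraic integer $\theta$ of degree $n$ over $L_0$, so its field of fractions is $\Qbar$.

\begin{theorem}\label{thm:unbounded}
For every $x\geq 1$ there is $C(x)$, independent of $L_0$, such that $[L_0(\alpha):L_0]\leq C(x)$ for all $\alpha\in\mathcal{B}(L_0)$ with $H(\alpha)\leq x$. In particular, $\mathcal{B}(L_0)$ has (N) whenever $L_0$ has (N).
\end{theorem}

That some ring with (N) has field of fractions $\Qbar$ is already known from \cite[Proposition 1]{MTWY}. There the generators are chosen recursively, and the $n$-th one is multiplied by an integer that is at least $n$. In $\mathcal{B}(L_0)$ all Galois extensions of a given degree have the same multiplier.

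\begin{proof}
Write $\alpha=\sum_l\beta_l$ with $\beta_l\in[M_l:L_0]\Oseen_{M_l}$, and let $M$ be the compositum of the finitely many Galois extensions $M_l$. Let $p$ be a prime divisor of $D=[L_0(\alpha):L_0]$, and let $G$ be a Sylow $p$-subgroup of $\Gal(M/L_0)$. As in the proof of Theorem \ref{thm:relative}, the $p$-part of $D$ is at most $|G\alpha|$. So it suffices to bound $p$ and $|G\alpha|$ in terms of $x$.

Some $g\in G$ moves $\alpha$. Each $\beta_l$ is either divisible by $p$ or fixed by $G$. Thus (\ref{ineq:Liouville}) gives $p\leq H(g\alpha-\alpha)\leq 2x^2$.

Let $w$ be the least integer with $2^{w/4}>2x$. If $p^w$ divides $[M_l:L_0]$, then $\delta_j(\beta_l)\geq w$ for all $j$. Otherwise $|G\beta_l|<p^w$, and so $\Lambda=\IZ[G]\beta_l$ has rank less than $p^w$. The augmentation ideal $I$ then satisfies $I^{p^w}\Lambda\subseteq p\Lambda$, whence $\delta_j(\beta_l)\geq w$ for $j\geq wp^w$. We conclude that $\delta_j(\alpha)\geq w$ for $j\geq wp^w$, and therefore $w_k(\alpha)\geq w$ for $k\geq wp^w+w$.

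Let $k$ be the least such integer with $k\geq k_0(1/4)$. Then $\frac12p^{w_k(\alpha)/4}>x\geq H(\alpha)$. So Theorem \ref{thm:differences} with $\eps=1/4$ implies that $\log|G\alpha|<p^{9k/4}$, and this is bounded in terms of $x$. The last assertion follows from \cite[Theorem 2.1]{DvZa}.
\end{proof}

\end{document}
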